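\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vY}{\mathsf{Y}}
\newcommand{\Zd}{Z_{\rm diag}}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title{Global gauge anomalies in coset models\\ with an arbitrary gauged subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the global gauge anomalies of the coset models obtained by gauging the adjoint or twisted-adjoint action of any closed connected subgroup in a WZW model with a compact simple target group. We also prove that, for a proper subgroup and level $k\geq3$, every coset vacuum comes from the common center. At these levels the vacuum therefore enters the partition function with an integer multiplicity if and only if there is no anomaly. The bound on the level is optimal.
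\end{abstract}

\section{Introduction}

Let $G=\tilde G/Z$ be a compact connected simple Lie group, with $\tilde G$ simply connected and $Z$ a subgroup of its center $\tilde Z$. The level $k$ Wess-Zumino-Witten (WZW) model with target $G$ is invariant under the maps $g\mapsto hg\,\omega(h)^{-1}$, where $\omega$ is an automorphism of $\tilde G$. Gauging this action for $h$ in a closed connected subgroup $\tilde H\subset\tilde G$ gives a Lagrangian form of the coset construction \cite{GKO,GK}. Gaw\k{e}dzki, Suszek and Waldorf \cite{GSW} found that the gauged amplitudes may change under homotopically nontrivial gauge transformations. De Fromont, Gaw\k{e}dzki and Tauber \cite{FGT} showed that such global anomalies concern only the Lie algebras $\fg=A_r,\,D_r,\,\mathfrak e_6$. They listed the anomalous models when the Lie algebra $\fh$ of $\tilde H$ is regular and semisimple, and when it is any semisimple subalgebra of $\mathfrak e_6$. For the non-regular subalgebras of $A_r$ and $D_r$ they obtained no general result, and their lists do not include subalgebras with a center. The untwisted case $\fh=\fg$ was also treated by Krepski \cite{Kr}.

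In Sec.\,\ref{sec:all} we complete the classification, for all closed connected subgroups, all twists and all admissible levels. No enumeration of subalgebras is needed. The answer is read from the highest weights of $\fh$ in the defining representation of $\fg$, through a greatest common divisor $d$ and, for $D_r$, a parity $\epsilon$. The latter is the obstruction to lifting an orthogonal representation to the spin group, and we evaluate it by the criterion of Joshi and Spallone \cite{JS}. Sec.\,\ref{sec:explicit} gives closed expressions for all simple subalgebras and all irreducible embeddings.

The second part of the paper concerns the effect of the anomaly on the quantum theory. It was argued in \cite{GSW} that the partition function of an anomalous model is not a trace over a Hilbert space, provided that the coset has no identifications of representations beyond those due to the center. The same proviso is made in \cite{FGT}. Additional identifications do occur, in conformal embeddings and in the ``maverick'' cosets found by Dunbar and Joshi at level 2 \cite{DJ} and by Pedrini, Schweigert and Walcher at level 1 \cite{PSW}. Dunbar and Joshi observed in examples that they disappear at higher levels. We know of no earlier proof of this; see \cite{FFRS} for the classification problem, and \cite{DRX,MRS} for recent work on coset vacua.

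In Sec.\,\ref{sec:vac} we prove that there are no additional vacua if $k\geq3$ and $\fh\neq\fg$. The proof does not assume that the coset chiral algebra is rational. In Sec.\,\ref{sec:pf} we deduce that the vacuum then enters the partition function with coefficient $1/n_\varphi$, where the positive integer $n_\varphi$ equals $1$ exactly for the non-anomalous models. Thus the proviso is unnecessary for $k\geq3$. At each of the levels $1$ and $2$ we exhibit an anomalous model with vacuum coefficient $1$.

\section{No-anomaly condition}\label{sec:cond}

We keep the setting of \cite{FGT}: closed worldsheets and topologically trivial gauge fields. The invariant form $\tr$ is positive on $\ii\fg$ and gives the long roots square $2$. We choose Cartan subalgebras $\ft_\fh\subset\ft_\fg$ and use $\tr$ to identify weights with vectors of $\ii\ft_\fh$ or $\ii\ft_\fg$. The weight and root lattices are denoted by $P,Q$, and the coweight and coroot lattices by $P^\vee,Q^\vee$. The level is always admissible for $G$ \cite{FGK}. Set
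\begin{equation}
Z^\omega=\{\tilde z\in\tilde Z\,|\,\tilde z\,\omega(\tilde z)^{-1}\in Z\},\qquad
D=\tilde H\cap\tilde Z,\qquad D^\omega=D\cap Z^\omega .
\end{equation}
The gauged group is $\Gamma=\tilde H/D^\omega$. For $\tilde z=e^{2\pi\ii\tilde M}\in Z^\omega$ and $z=e^{2\pi\ii M}\in Z$, let
\begin{equation}\label{phi}
\varphi(\tilde z,z)=c_{\tilde z\omega(\tilde z)^{-1},z}\,
\exp\big[-2\pi\ii k\tr(M\omega(\tilde M))\big].
\end{equation}
Here $c$ is the bihomomorphism on $Z\times Z$ attached to the Wess-Zumino term. If $Z$ is generated by $z_0=e^{2\pi\ii\theta}$, then
\begin{equation}\label{cc}
c_{z_0^m,z_0^n}=\exp[-\pi\ii k\,mn\tr\theta^2].
\end{equation}
The non-cyclic case is given in (\ref{cD}). Only the class of $\omega$ modulo inner automorphisms matters, and we call the model twisted if this class is nontrivial. We take the following result from \cite[Secs.\,2 and 3]{FGT}.

\begin{prop}[\cite{FGT}]\label{crit}
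The model has no global gauge anomaly if and only if $\varphi=1$ on $D^\omega\times Z$. The pairing $\varphi$ is identically $1$ except possibly for the untwisted models with $\fg=A_r,\,D_r,\,\mathfrak e_6$ and the twisted models with $\fg=D_r$, $r$ even.
\end{prop}

We denote by $n_\varphi$ the order of the image of the homomorphism $D^\omega\to\mathrm{Hom}(Z,U(1))$ defined by $\varphi$. The model is anomalous exactly when $n_\varphi>1$.

For $A_r$, for $D_r$ with $r$ odd and for $\mathfrak e_6$, the center has a generator $e^{2\pi\ii\theta}$ with $\tr\theta^2=\frac r{r+1},\,\frac r4,\,\frac43$, respectively. These are reduced fractions with denominator $|\tilde Z|$. The subgroups $Z$ and $D$ are generated by the powers $|\tilde Z|/|Z|$ and $|\tilde Z|/|D|$ of that element. In these three cases, the untwisted model is therefore non-anomalous if and only if
\begin{equation}\label{cyc}
|Z|\,|D|\ \text{ divides }\ k\,|\tilde Z| .
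\end{equation}

\section{Arbitrary subalgebras}\label{sec:all}

Write $\fh=\fh_0\oplus\fh_1\oplus\dots\oplus\fh_s$, with $\fh_0$ the center and the other ideals simple. The corresponding components of a vector or weight $x$ are $x^{(i)}$. For $i\geq1$, let $(\ ,\ )_i$ be the form on $\fh_i$ for which its long roots have square $2$, and let $j_i$ be the Dynkin index, so that $\tr=j_i(\ ,\ )_i$ on $\fh_i$.

Let $V$ be $\mathbb C^{r+1}$, $\mathbb C^{2r}$ or $\mathbb C^{27}$ for $\fg=A_r,\,D_r$ or $\mathfrak e_6$. Let $\mu_1,\dots,\mu_p$ be the highest weights of the irreducible $\fh$-summands $V_1,\dots,V_p$ of $V$. For $A_r$ this list determines the embedding up to conjugation, and for $D_r$ up to conjugation in $O(2r)$. Define
\begin{equation}\label{d}
d=\gcd\Big\{\sum_a n_a\ \Big|\ n\in\ZZ^p,\ \ \sum_a n_a\mu_a\in Q(\fh)\Big\}.
\end{equation}
The image $H$ of $\tilde H$ in $U(V)$ is compact and connected, so its scalar elements lie in its maximal torus. The character lattice of that torus is generated by the weights of $V$, and hence by $Q(\fh)$ and the $\mu_a$. A scalar $\zeta$ thus belongs to $H$ if and only if some homomorphism from this lattice to $U(1)$ is trivial on $Q(\fh)$ and sends every $\mu_a$ to $\zeta$. Such a homomorphism exists exactly when $\zeta^{\sum n_a}=1$ for all the relations $n$ in (\ref{d}). Consequently,
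\begin{equation}\label{scal}
\text{the scalars in $H$ are the $d$-th roots of unity.}
\end{equation}

\subsection{Cases $A_r=\su(r+1)$ and $\mathfrak e_6$}

Here $\tilde G$ acts faithfully on $V$ and $\tilde Z$ is its subgroup of scalars. Hence $|D|=d$, and Proposition \ref{crit} together with (\ref{cyc}) gives

\begin{prop}\label{AE}
Let $\tilde H$ be any closed connected subgroup. For $\fg=A_r$, the model is anomalous if and only if it is untwisted and $d\,|Z|$ does not divide $k(r+1)$. For $\fg=\mathfrak e_6$, it is anomalous if and only if it is untwisted, $Z=\tilde Z$, $d=3$ and $k\notin3\ZZ$.
\end{prop}

\subsection{Case $D_r=\so(2r)$, $r\geq4$}

We use the standard orthonormal basis $e_1,\dots,e_r$ of $\ii\ft_\fg$. In it, $Q^\vee(\fg)$ consists of the integer vectors with even coordinate sum. Put $z_1=e^{\pi\ii(e_1+\dots+e_r)}$ and $z_2=e^{2\pi\ii e_1}$, and let $Z_1,Z_2,\Zd$ be generated by $z_1,z_2,z_1z_2$. The covering $Spin(2r)\to SO(2r)$ has kernel $Z_2$, and $\tilde Z$ is the preimage of $\{\pm1\}$. By (\ref{scal}), the image of $D$ in $SO(2r)$ has order $d\in\{1,2\}$.

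To decide whether $z_2\in D$, we follow \cite{JS}. The vectors $x=\sum x_le_l\in\ii\ft_\fh$ with integer coordinates form the lattice
\begin{equation}
\mathcal L=\{x\in\ii\ft_\fh\,|\,\alpha(x)\in\ZZ\text{ for all roots $\alpha$ of $\fh$},\ \ \mu_a(x)\in\ZZ\text{ for all }a\}.
\end{equation}
If $z_2$ lies in $\tilde H$ then, being central, it lies in the maximal torus. So $z_2\in\tilde H$ if and only if $\sum x_l$ is odd for some $x\in\mathcal L$. Modulo $2$ we have $\sum x_l=\sum x_l^2=\tr x^2$. Moreover $\tr x^2=\frac12\mathrm{Tr}_Vx^2$, and taking traces of the Casimir operators gives
\begin{equation}\label{quad}
\tr x^2=\frac12\sum_a\dim V_a\ \mu_a(x^{(0)})^2+\sum_{i\geq1}j_i\,(x^{(i)},x^{(i)})_i\,,\qquad
j_i=\sum_a\frac{\dim V_a\ (\mu_a^{(i)},\mu_a^{(i)}+2\rho_i)_i}{2\dim\fh_i}\,,
\end{equation}
where $\rho_i$ is the Weyl vector of $\fh_i$. Set $\epsilon=1$ if (\ref{quad}) takes an odd value on $\mathcal L$, and $\epsilon=0$ otherwise. The parity is additive and vanishes on $Q^\vee(\fh)$, so it suffices to test generators of $\mathcal L/Q^\vee(\fh)$. Like $d$, the number $\epsilon$ is computed from the $\mu_a$ alone.

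The pair $(d,\epsilon)$ determines $D$ unless it is $(2,0)$. In that case $D$ has order two and differs from $Z_2$, so $r$ is even and $D$ is $Z_1$ or $\Zd$. Conjugation by a reflection exchanges these two subgroups, while inner automorphisms fix them. We have proved

\begin{prop}\label{DD}
For $\fg=D_r$, the group $D$ is $\{1\}$, $Z_2$ or $\tilde Z$ if $(d,\epsilon)$ is $(1,0)$, $(1,1)$ or $(2,1)$, respectively. If $(d,\epsilon)=(2,0)$, then $r$ is even and the $O(2r)$-class of $\fh$ splits into two $\tilde G$-classes, one with $D=Z_1$ and one with $D=\Zd$.
\end{prop}

To tell the last two classes apart, choose $x\in\ii\ft_\fh$ with all $x_l\in\frac12+\ZZ$, which is possible because $d=2$. Then $D=Z_1$ exactly when $\sum(x_l-\frac12)$ is even.

\paragraph{Case of $r$ odd.} Here $\tilde Z\cong\ZZ_4$, and admissibility requires $k$ to be even if $Z=\tilde Z$. Hence (\ref{cyc}) always holds if $|D|\leq2$. If $D=\tilde Z$, it says that $|Z|$ divides $k$. This gives

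\begin{prop}\label{Dodd}
For $\fg=D_r$ with $r$ odd and any closed connected $\tilde H$, the model is anomalous if and only if it is untwisted, $d=2$ and $|Z|$ does not divide $k$.
\end{prop}

\paragraph{Case of $r$ even.} Identify $z_1^{m_1}z_2^{m_2}$ with $m\in\ZZ_2\times\ZZ_2$ and put $m\wedge n=m_1n_2+m_2n_1$. Admissibility requires $4\,|\,kr$ unless $Z\subset Z_2$. For $Z=\tilde Z$ there are two Wess-Zumino terms, labelled by a sign $\eta$ as in \cite{FGT}. For all $Z$,
\begin{equation}\label{cD}
c_{m,n}=\eta^{m\wedge n}\,(-1)^{k(m_1n_1r/4+m_2n_1+m_2n_2)},\qquad m,n\in Z .
\end{equation}
The exponential factor of $\varphi(m,n)$ in (\ref{phi}) equals $(-1)^{k\,\omega(m)\wedge n}$. Conjugation by a reflection acts on the center by $\omega_1(m)=(m_1,m_1+m_2)$. For $r=4$ there is also the triality $\omega_4(m)=(m_1+m_2,m_1)$. Substitution yields
\begin{equation}
\varphi(m,n)=\begin{cases}
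(-1)^{k\,m\wedge n}&\text{for }\omega=Id,\\
\big(\eta^{m_1}(-1)^{km_2}\big)^{n_1}&\text{for }\omega=\omega_1,\\
\eta^{(m+\omega(m))\wedge n}&\text{for }\omega=\omega_4,\\
\big((-1)^k\eta\big)^{(m+\omega(m))\wedge n}&\text{for }\omega=\omega_4^{-1}.
\end{cases}
\end{equation}
Under $\wedge$, each subgroup of order two is its own annihilator, which settles the untwisted case. For $\omega_1$, the group $Z^\omega$ is $\tilde Z$ if $z_2\in Z$ and is $Z_2$ otherwise. For $\omega_4^{\pm1}$, the map $m\mapsto m+\omega(m)$ is a bijection of $Z^\omega$ onto $Z$, so that $\varphi$ is trivial unless $Z=\tilde Z$. Finally, for $r=4$ the automorphism $\omega_4$ preserves (\ref{cD}), so it may be used to conjugate the two remaining twists to $\omega_1$. Proposition \ref{crit} now gives

\begin{prop}\label{Deven}
Let $\fg=D_r$ with $r$ even, let $\tilde H$ be any closed connected subgroup, and let $D$ be given by Proposition \ref{DD}. The anomalous models with twist $Id$, $\omega_1$ or $\omega_4^{\pm1}$ are exactly the following.
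\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$\omega$&$Z$&level and sign&condition on $D$\\ \hline\hline
$Id$&$Z_1,\ Z_2,\ \Zd$&$k$ odd&$D\not\subset Z$\\
$Id$&$\tilde Z$&$k$ odd&$D\neq\{1\}$\\ \hline
$\omega_1$&$Z_1,\ \Zd$&$k$ odd&$D\supset Z_2$\\
$\omega_1$&$\tilde Z$&$k$ even, $\eta=-1$&$D\not\subset Z_2$\\
$\omega_1$&$\tilde Z$&$k$ odd, $\eta=1$&$D\not\subset Z_1$\\
$\omega_1$&$\tilde Z$&$k$ odd, $\eta=-1$&$D\not\subset\Zd$\\ \hline
$\omega_4$&$\tilde Z$&$\eta=-1$&$D\neq\{1\}$\\
$\omega_4^{-1}$&$\tilde Z$&$\eta=(-1)^{k+1}$&$D\neq\{1\}$\\ \hline
\end{tabular}
\end{center}
For $r=4$ and the twist $\sigma\omega_1\sigma^{-1}$ with $\sigma=\omega_4^{\pm1}$, the rows for $\omega_1$ apply to $\sigma^{-1}(Z)$ and $\sigma^{-1}(D)$.
\end{prop}

\section{Simple subalgebras and irreducible embeddings}\label{sec:explicit}

\paragraph{Simple subalgebras.} Let $\fh$ be simple of index $j$, and let $t_a$ be the class of $\mu_a$ in $P(\fh)/Q(\fh)$. The center $P^\vee(\fh)/Q^\vee(\fh)$ of the simply connected cover of $H$ acts on $V_a$ by the character $t_a$. Its subgroup acting trivially on $V$ is $F=\mathcal L/Q^\vee(\fh)$.

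Suppose that $P(\fh)/Q(\fh)\cong\ZZ_n$. Then $F$ has order $f=\gcd(n,t_1,\dots,t_p)$, the subgroup acting by scalars has order $\gcd(n,t_2-t_1,\dots,t_p-t_1)$, and $d$ is the ratio of the latter to $f$. If instead $P(\fh)/Q(\fh)\cong\ZZ_2\times\ZZ_2$, then $d=2$ exactly when some character equals $-1$ on all the $t_a$.

By (\ref{quad}), $\epsilon$ is found from the squares of coweights representing $F$. For $\su(n)$, a generator of $F$ has a representative of square $n(f-1)/f^2$. For $\so(2n+1)$, $\mathfrak{sp}(2n)$ and $\mathfrak e_7$, the nontrivial class gives $1$, $n/2$ and $3/2$. For $\so(2n)$, the vector class gives $1$ and the spinor classes give $n/4$. In the other cases $F$ has odd order. We obtain the following statement, whose part about $\epsilon$ is equivalent to \cite[Corollary 1]{JS}.

\begin{prop}
Let $\fh$ be simple. If $P(\fh)/Q(\fh)\cong\ZZ_n$, then
\[
d=\frac{\gcd(n,t_2-t_1,\dots,t_p-t_1)}{\gcd(n,t_1,\dots,t_p)}\,.
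\]
Otherwise, $d=2$ if the $t_a$ are all nonzero and take at most two values, and $d=1$ if not. For $\fg=D_r$, one has $\epsilon=1$ exactly in the following cases:
\begin{itemize}
\item $\fh=\su(n)$ and $jn(f-1)/f^2$ is odd;
\item $\fh=\so(2n+1)$, $\mathfrak{sp}(2n)$ or $\mathfrak e_7$, all $t_a$ vanish and, respectively, $j$, $jn/2$ or $j/2$ is odd;
\item $\fh=\so(2n)$, and either $F$ contains the vector class and $j$ is odd, or $F$ contains a spinor class and $jn/4$ is odd.
\end{itemize}
\end{prop}

\paragraph{Irreducible embeddings.} If $V$ is irreducible under $\fh$, then $\fh$ is semisimple and $V=W_1\otimes\dots\otimes W_s$, with $W_i$ irreducible under $\fh_i$. Let $d_i$ be the order of the highest weight of $W_i$ modulo $Q(\fh_i)$. By (\ref{d}), $d$ is the least common multiple of the $d_i$.

For $\fg=D_r$ all the $W_i$ are self-dual, so $d_i\leq2$. If $d_i=2$, then $W_i$ has no zero weight and its dimension is even. We have
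\[
\tr x^2=\sum_i\frac{2r}{\dim W_i}\,q_i(x^{(i)}),\qquad q_i(y)=\tfrac12\mathrm{Tr}_{W_i}y^2 .
\]
The lattice $\mathcal L$ has generators of two kinds. Those of the first kind lie in a single $\ii\fh_i$ and have integer eigenvalues on $W_i$. For them $q_i$ is an integer, so $\tr x^2$ can be odd only if $W_i$ is the only factor of even dimension. Such a factor is necessarily orthogonal. The generators of the second kind have two nonzero components, in factors with $d_i=2$, each with eigenvalues in $\frac12+\ZZ$. Each of these components has $q_i\in\frac18\dim W_i+2\ZZ$, so that $\tr x^2\in\frac r2+2\ZZ$. This proves

\begin{prop}
For an irreducible embedding, $d=\mathrm{lcm}(d_1,\dots,d_s)$. If $\fg=D_r$ and exactly one $W_i$ has even dimension, then $\epsilon$ is that of the orthogonal representation $W_i$ of $\fh_i$. If several have even dimension, then $\epsilon=1$ exactly when $r\equiv2\pmod4$ and at least two of the $d_i$ equal $2$.
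\end{prop}

\paragraph{Example: $\fh=\mathfrak u(1)$.} Scale the charges $\mu_a$ to be coprime integers. Then $d$ is the greatest common divisor of their differences. For $D_r$, the number $\epsilon$ is the parity of the sum of the positive charges, counted with multiplicity. The circle commuting with $\so(10)$ in $\mathfrak e_6$ has charges $4,-2,1$, so $d=3$. Its untwisted gauging is anomalous for $Z=\tilde Z$ and $k\notin3\ZZ$.

\section{Coset vacua at levels $k\geq3$}\label{sec:vac}

From now on $\fg$ is any compact simple Lie algebra and $k$ is positive. Standard facts about affine algebras and their vertex operator algebras may be found in \cite{Kac,LL}. Let $\cH_\Lambda$ be the unitary level $k$ module of $\hat\fg$ with highest weight $\Lambda$. The currents $X(z)=\sum X_nz^{-n-1}$ obey
\[
[X_m,Y_n]=[X,Y]_{m+n}+km\,\delta_{m+n,0}\tr(XY).
\]
Let $L_n$ and $L_n^\fh$ be the Sugawara operators of $\fg$ and $\fh$. In particular,
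\begin{equation}\label{sug}
L_0^\fh=\sum_{i\geq0}\frac1{2\kappa_i}\sum_J\Big(J_0J_0+2\sum_{n>0}J_{-n}J_n\Big),
\qquad\kappa_0=k,\quad\kappa_i=k+h_i^\vee/j_i\ \ (i\geq1),
\end{equation}
where $J$ runs over an orthonormal basis of $\ii\fh_i$ and $h_i^\vee$ is the dual Coxeter number. We write $\Delta_\mu(k)$ for the value of the zero-mode part of (\ref{sug}) on the irreducible $\fh$-module of highest weight $\mu$. A vector is \emph{primary} if it is killed by the positive modes of $\fh$. The primary vectors of an irreducible $\hat\fh$-module form its \emph{top}.

The coset Virasoro operators $K_n=L_n-L_n^\fh$ commute with $\hat\fh$ \cite{GKO}. By unitarity, $K_0\geq0$, and $K_0v=0$ implies $K_{\pm1}v=0$. Decompose
\begin{equation}
\cH_\Lambda=\bigoplus_\lambda\mathcal B_{\Lambda\lambda}\otimes\cH^\fh_\lambda,\qquad
n_{\Lambda\lambda}=\dim\ker\big(K_0|_{\mathcal B_{\Lambda\lambda}}\big).
\end{equation}
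The numbers $n_{\Lambda\lambda}$ count the coset vacua. We shall compute them assuming, for the rest of this section, that $k\geq3$ and $\fh\neq\fg$. The complexified orthogonal complement of $\fh$ in $\fg$ is denoted by $\fp$.

\subsection{The vacuum module in low degrees}

Let $\cV=\cH_0=\bigoplus\cV_n$, with vacuum vector $\Omega$. It is a quotient of the induced module $\tilde\cV=U(\fg_{<0})\Omega$, where $\fg_{<0}$ is spanned by the negative modes. The kernel starts in degree $k+1$, where it is the irreducible $\fg$-module of highest weight $(k+1)\psi$, with $\psi$ the highest root. Let $\cU\subset\cV$ be the $\hat\fh$-module generated by $\Omega$, and let $\cW\supset\cU$ be the kernel of $K_0$ in $\cV$.

We first show that
\begin{equation}\label{low}
\text{$\cW$ contains no nonzero primary vector of degree $1$ or $2$.}
\end{equation}
If $u$ is such a vector, then $L_{-1}u=L^\fh_{-1}u\in\fh_{<0}\cV$. This relation has degree at most $3\leq k$, so it holds in $\tilde\cV$. Filter $\tilde\cV/\fh_{<0}\tilde\cV$ by the number of modes. By the Poincar\'e-Birkhoff-Witt theorem, the associated graded space is the polynomial algebra in the variables $X_{-n}$, with $n\geq1$ and $X$ in a basis of $\fp$. On it, $L_{-1}$ induces the derivation $X_{-n}\mapsto nX_{-n-1}$.

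This derivation kills only the constants. Indeed, if $X_{-n}$ is a variable with the largest $n$ occurring in a polynomial $R$, then the coefficient of $X_{-n-1}$ in the image of $R$ is $n\,\partial R/\partial X_{-n}\neq0$. Hence $L_{-1}$ is injective on $\tilde\cV/\fh_{<0}\tilde\cV$ in positive degrees, and $u\in\fh_{<0}\cV$. Primary vectors are orthogonal to $\fh_{<0}\cV$, so $u=0$. This proves (\ref{low}).

Next we show that
\begin{equation}\label{three}
\Delta_\mu(k)<3\quad\text{for every irreducible $\fh$-module $\mu$ occurring in $\fg^{\mathbb C}\otimes\fg^{\mathbb C}$.}
\end{equation}
For this we use the vacuum module of level $2$. The vectors $X_{-2}Y_{-1}\Omega$ span a copy of $\fg^{\mathbb C}\otimes\fg^{\mathbb C}$ in the induced module. It injects into the unitary quotient because $3\psi$ is not one of its weights. On a vector of type $\mu$ in this copy, $K_0\geq0$ and (\ref{sug}) give $\Delta_\mu(2)\leq3$. Since $\Delta_\mu(k)$ is strictly decreasing in $k$ unless $\mu=0$, the bound (\ref{three}) follows.

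The orthogonal complement of $\cU$ in $\cW$ is a sum of modules $\cH^\fh_\mu$. On $\cW$ we have $L_0=L_0^\fh$, so the top of such a summand has degree $\Delta_\mu(k)$. By (\ref{low}), this degree is at least $3$. By (\ref{three}), the top is then orthogonal to the span $\mathcal S$ of the vectors $X_nY_{-1}\Omega$ with $X,Y\in\fp$ and $n\in\ZZ$. For $J\in\fh$ and $m>0$ we have
\begin{equation}\label{ward}
J_m\,X_nY_{-1}\Omega=[J,X]_{m+n}Y_{-1}\Omega .
\end{equation}
So $\mathcal S$ is stable under the positive modes of $\fh$, and is therefore orthogonal to the whole summand. We have obtained

\begin{prop}\label{proj}
For $X,Y\in\fp$ and $n\in\ZZ$, the orthogonal projection of $X_nY_{-1}\Omega$ on $\cW$ lies in $\cU$.
\end{prop}

\subsection{Two currents between coset vacua}

Let $\vY(u,w)$ be the vertex operator of $u\in\cV$ acting on $\cH_\Lambda$. The commutator formula gives
\[
\vY(K_0u,w)=[K_0-wK_{-1},\vY(u,w)] .
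\]
The matrix elements of this operator between vectors $v,v'\in\ker K_0$ vanish. Since $\cV=\cW\oplus K_0\cV$, the function $\langle v',\vY(u,w)v\rangle$ depends only on the projection of $u$ on $\cW$.

For $X,Y\in\fp$, the series $\langle v',X(z)Y(w)v\rangle$ sums to a rational function $\mathcal G(z,w)$, with poles at most at $z=0$, $w=0$ and $z=w$. Let $\Pi$ be the orthogonal projection on $\cU$. By associativity and Proposition \ref{proj},
\begin{equation}\label{G}
\mathcal G(z,w)=\big\langle v',\vY\big(\Pi\,X(z-w)Y_{-1}\Omega,\,w\big)v\big\rangle\qquad\text{for }|w|>|z-w|>0 .
\end{equation}

We now identify the right-hand side with a single conformal block of $\hat\fh$. Write $\cU=U\otimes\mathcal F$, where $U$ is the tensor product of the simple affine vertex operator algebras of the $\fh_i$, $i\geq1$, at levels $j_ik$, and $\mathcal F$ is the vacuum Fock space of $\fh_0$. Let $\mathfrak a\subset\fp$ be an irreducible $\fh$-submodule with highest weight $\beta$. Its complex conjugate $\bar{\mathfrak a}\subset\fp$ is dual to it. The vectors $Y_{-1}\Omega$ with $Y\in\mathfrak a$ are primary at every level, in particular at level $1$. Hence, with $\psi_i$ the highest root of $\fh_i$,
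\begin{equation}\label{small}
\beta(\psi_i^\vee)\leq j_i<j_ik .
\end{equation}

Let $A$ be the irreducible $U$-module with top $\mathfrak a$, of conformal weight $\Delta_A$. Its contragredient $A'$ has top $\bar{\mathfrak a}$. Let $\mathcal E$ be the intertwining operator of type $\binom U{A'\,A}$, normalized so that $\langle\Omega,\mathcal E(X,y)Y\rangle=k\tr(XY)\,y^{-2\Delta_A}$ for $X\in\bar{\mathfrak a}$ and $Y\in\mathfrak a$. Then
\begin{equation}\label{block}
\Pi\,X(y)Y_{-1}\Omega=y^{2\Delta_A-2}\ \mathcal E(X,y)Y\otimes
\exp\Big(-\sum_{n>0}\frac{y^n}{kn}\,\beta^{(0)}_{-n}\Big)\Omega .
\end{equation}
Indeed, denote either side by $R(X,Y)$. Both sides have the same component along $\Omega$. Both satisfy $J_mR(X,Y)=y^mR([J,X],Y)$ for $J\in\fh$ and $m>0$, see (\ref{ward}). These two properties determine the scalar product with every vector of $\cU$.

Suppose that $n_{\Lambda\lambda}\neq0$. Take $v,v'$ in the top of a copy of $\cH_\lambda^\fh$ inside $\ker K_0$. That module is the tensor product of an irreducible $U$-module $B$ and a Fock space of charge $\lambda^{(0)}$. For $y=z-w$, the vertex operator of the last factor in (\ref{block}) is the normal ordered exponential of $-\frac1k\int_w^z\beta^{(0)}(\xi)\,d\xi$. Between top vectors only the zero mode contributes. It gives $(w/z)^\gamma$, with $\gamma=\tr(\beta^{(0)}\lambda^{(0)})/k$. Setting $z=1$ in (\ref{G}), we find
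\begin{equation}
w^\gamma\,\big\langle v',\vY_B(\mathcal E(X,1-w)Y,w)v\big\rangle=(1-w)^{2-2\Delta_A}\,\mathcal G(1,w),\qquad\tfrac12<w<1 .
\end{equation}

The right-hand side is meromorphic in the unit disc. By Proposition \ref{mono} of Appendix \ref{app:mono}, all summands of the fusion product $A\boxtimes B$ have the same conformal weight modulo $1$. Fusion products for $U$ are computed factor by factor. So the same is true of $\beta^{(i)}\boxtimes\lambda^{(i)}$ for each simple ideal $\fh_i$.

Given $i\geq1$, we may choose $\mathfrak a$ with $\beta^{(i)}\neq0$. Otherwise $\fh_i$ would commute with $\fp$ and be a proper ideal of $\fg$. In view of (\ref{small}), Proposition \ref{fus} of Appendix \ref{app:fus} applies at level $j_ik\geq3$ and yields

\begin{prop}\label{cow}
If $n_{\Lambda\lambda}\neq0$, then all roots of $\fh$ take integer values on $x=\lambda/k\in\ii\ft_\fh$.
\end{prop}

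\subsection{The list of vacua}

For $x\in P^\vee(\fg)$ and $z=e^{2\pi\ii x}$, spectral flow is a unitary map $S_x:\cH_\Lambda\to\cH_{z\Lambda}$ such that
\begin{equation}\label{flow}
\begin{gathered}
S_x^{-1}E_nS_x=E_{n+\alpha(x)},\qquad S_x^{-1}T_nS_x=T_n+k\,\delta_{n,0}\tr(xT),\\
S_x^{-1}L_0S_x=L_0+x_0+\tfrac k2\tr x^2 .
\end{gathered}
\end{equation}
Here $E$ is a root vector for the root $\alpha$ of $\fg$, $T\in\ft_\fg$, and $x_n$ denotes a mode of $x$. This defines the usual action of $\tilde Z$ on the level $k$ weights. The image of $0$ is $\Lambda_z=k\theta_z$, where $\theta_z$ is the coweight in the fundamental alcove with $e^{2\pi\ii\theta_z}=z$.

Let $v\in\ker K_0$ be an $\hat\fh$-highest weight vector of weight $\lambda=kx$. By Proposition \ref{cow}, $\cH_\lambda^\fh$ is a spectral flow of the vacuum module of $\hat\fh$. Hence $L_0v=L_0^\fh v=\frac k2(\tr x^2)\,v$.

Let $v_\mu$ be a nonzero component of $v$ of $\ft_\fg$-weight $\mu$. The orthogonal projection of $\mu$ on $\ii\ft_\fh$ is $kx$. Positivity of $L_0-L_0^{\ft_\fg}$ gives
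\[
\frac k2\tr x^2\,\|v_\mu\|^2\ \geq\ \frac{\tr\mu^2}{2k}\,\|v_\mu\|^2+\frac1k\sum_{T,\,n>0}\|T_nv_\mu\|^2 ,
\]
with $T$ running over an orthonormal basis of $\ii\ft_\fg$. So $\mu=kx$, all $T_nv$ with $n>0$ vanish, and $(L_0-L_0^{\ft_\fg})v=0$. It follows that $L_{-1}v=L_{-1}^{\ft_\fg}v=x_{-1}v$.

For a root vector $E$ of $\fg$ with root $\alpha$, let $m$ be the largest integer with $E_mv\neq0$. It exists because $k>0$. Applying $E_{m+1}$ to the last identity, we get
\[
(m+1)E_mv=-\alpha(x)E_mv .
\]
Thus $x\in P^\vee(\fg)$. By (\ref{flow}), $S_x^{-1}v$ is killed by $L_0$, and so it is a multiple of $\Omega$.

Conversely, let $\mathcal X$ be the set of $x\in P^\vee(\fg)\cap\ii\ft_\fh$ with $0\leq\alpha(x)\leq1$ for all positive roots $\alpha$ of $\fh$. It is a set of representatives of $(P^\vee(\fg)\cap\ii\ft_\fh)/Q^\vee(\fh)$. For $x\in\mathcal X$, the relations (\ref{flow}) show that $S_x\Omega$ is an $\hat\fh$-highest weight vector of weight $kx$. Both $L_0$ and $L_0^\fh$ act on it by $\frac k2\tr x^2$. We conclude:

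\begin{prop}\label{vacua}
Let $k\geq3$ and $\fh\neq\fg$. Then $n_{\Lambda\lambda}=1$ if $(\Lambda,\lambda)=(\Lambda_z,kx)$ with $x\in\mathcal X$ and $z=e^{2\pi\ii x}$, and $n_{\Lambda\lambda}=0$ otherwise.
\end{prop}

By an argument of Kac and Wakimoto \cite{KW}, this also settles the selection rules. Let $b_{\Lambda\lambda}(\tau)=\mathrm{Tr}_{\mathcal B_{\Lambda\lambda}}q^{K_0-\hat c/24}$, where $q=e^{2\pi\ii\tau}$ and $\hat c$ is the coset central charge. For semisimple $\fh$, with modular matrices $\mathsf S$ and $\dot{\mathsf S}$ of $\hat\fg$ and $\hat\fh$, one has
$b_{\Lambda\lambda}(-1/\tau)=\sum\mathsf S_{\Lambda\Lambda'}\overline{\dot{\mathsf S}_{\lambda\lambda'}}\,b_{\Lambda'\lambda'}(\tau)$.
If $\Lambda-\lambda$ takes integer values on $\mathcal X$, the simple current phases of the two matrices cancel. The coefficient of $q^{-\hat c/24}$ on the right is then $|\mathcal X|\,\mathsf S_{\Lambda0}\dot{\mathsf S}_{\lambda0}>0$. The integrality is also necessary, because the weights of $\cH_\Lambda$ lie in $\Lambda+Q(\fg)$. Hence

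\begin{prop}
Let $k\geq3$ and let $\fh\neq\fg$ be semisimple. Then $b_{\Lambda\lambda}\neq0$ if and only if $\tr((\Lambda-\lambda)x)\in\ZZ$ for all $x\in\mathcal X$.
\end{prop}

\section{Partition functions}\label{sec:pf}

The WZW model with target $G$ contains $\cH_\Lambda\otimes\overline{\cH}_{\Lambda'}$ with multiplicity \cite{FGK,GSW}
\begin{equation}\label{N}
N_{\Lambda,\Lambda'}=\frac1{|Z|}\sum_{z,z'\in Z}\delta_{\Lambda,z'\Lambda'}\ c_{z',z}\,\exp[-2\pi\ii\tr(M\Lambda')],\qquad z=e^{2\pi\ii M}.
\end{equation}
For $\omega=Id$ and semisimple $\fh$, the torus partition function of the coset model with topologically trivial gauge fields is \cite{Hori,GSW}
\begin{equation}\label{Z0}
\mathcal Z=\frac1{|\pi_1(\Gamma)|}\sum_{\Lambda,\Lambda',\lambda}N_{\Lambda,\Lambda'}\,b_{\Lambda\lambda}\,\overline{b_{\Lambda'\lambda}}\,.
\end{equation}
The group $\pi_1(\tilde H)=(Q^\vee(\fg)\cap\ii\ft_\fh)/Q^\vee(\fh)$ acts on the weights $\lambda$ by spectral flow and preserves $b_{\Lambda\lambda}$. Its stabilizers have finite orders $s_\lambda$. We may therefore rewrite (\ref{Z0}) as a sum over orbits $[\lambda]$. With the twist inserted, we take the result as the definition for general $\omega$ and $\fh$:
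\begin{equation}\label{Z}
\mathcal Z=\frac1{|D^\omega|}\sum_{\Lambda,\Lambda'}N_{\Lambda,\omega(\Lambda')}\sum_{[\lambda]}\frac{b_{\Lambda\lambda}\,\overline{b_{\Lambda'\lambda}}}{s_\lambda}\,.
\end{equation}
Let $\nu$ be the coefficient of $(q\bar q)^{-\hat c/24}$ in $\mathcal Z$. It is obtained by replacing each $b_{\Lambda\lambda}$ with $n_{\Lambda\lambda}$. If $\mathcal Z$ is the character of a space of states, then $\nu$ counts its vacua and must be an integer.

\subsection{Levels $k\geq3$}

By Proposition \ref{vacua}, only the terms with $\Lambda=\Lambda'=\Lambda_{\tilde z}$ and $\tilde z\in D$ contribute to $\nu$. For each $\tilde z\in D$, the contributing weights $\lambda$ form a single free orbit of $\pi_1(\tilde H)$. The multiplicity $N_{\Lambda_{\tilde z},\Lambda_{\omega(\tilde z)}}$ vanishes unless $\tilde z\in Z^\omega$, and then only $z'=\tilde z\,\omega(\tilde z)^{-1}$ contributes to (\ref{N}). Comparison with (\ref{phi}) gives
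\[
\nu=\frac1{|D^\omega|\,|Z|}\sum_{\tilde z\in D^\omega}\sum_{z\in Z}\varphi(\tilde z,z).
\]
This is the proportion of the $\tilde z\in D^\omega$ for which the character $\varphi(\tilde z,\cdot)$ is trivial. We arrive at

\begin{prop}\label{quantum}
Let $k\geq3$, let $\tilde H\neq\tilde G$ be any closed connected subgroup and let $\omega$ be any twist. Then $\nu=1/n_\varphi$. In particular, $\nu$ is an integer if and only if there is no global gauge anomaly, and the partition function of an anomalous model is not the character of any space of states.
\end{prop}

\subsection{The excluded cases}

The following untwisted models show that neither hypothesis of Proposition \ref{quantum} can be dropped.

\paragraph{Example 1: $k=1$.} Take $G=Spin(8)/Z_1$ and $\fh=\su(2)$, with $V=\mathbf5+\mathbf1+\mathbf1+\mathbf1$. Then $j=10$ and $(d,\epsilon)=(1,1)$, so $D=Z_2$ and $\Gamma=SO(3)$. The model is anomalous by Proposition \ref{Deven}.

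Denote the level $1$ weights $\Lambda_1,\Lambda_{z_2},\Lambda_{z_1},\Lambda_{z_1z_2}$ by $o,v,s,s'$. The nonzero multiplicities are $N_{o,o}=N_{s,s}=N_{v,s'}=N_{s',v}=1$. The last two do not contribute to $\mathcal Z$, because $\cH_v$ contains only integer spins of $\fh$ and $\cH_{s'}$ only half-integer ones. Under $\so(5)\oplus\so(3)$ one has $o=(o,o)+(v,v)$ and $s=(\sigma,\sigma)$, where $\sigma$ is the spinor module. The modules $o,v,\sigma$ of $\widehat{\so}(5)_1$ decompose under $\widehat{\su}(2)_{10}$ into the spins $0\oplus3$, $2\oplus5$ and $\frac32\oplus\frac72$. So (\ref{Z0}) gives
\[
\mathcal Z=|\chi_o|^2+|\chi_v|^2+|\chi_\sigma|^2
\]
in terms of the characters of $\widehat{\so}(3)_1=\widehat{\su}(2)_2$. This anomalous model has exactly the partition function of the $SU(2)$ WZW model at level $2$.

\paragraph{Example 2: $k=2$.} Take $G=Spin(30)/\tilde Z$ and $\fh=\so(10)\oplus\so(20)$. Here $D=\tilde Z\cong\ZZ_4$ and $|\pi_1(\Gamma)|=8$. The model is anomalous by Proposition \ref{Dodd}.

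The spinorial modules of $\widehat{\so}(n)_2$ have conformal weights in $\frac{n-1}{16}+\frac12\ZZ$. On those of $\hat\fg$, the spectrum of $K_0$ therefore lies in $\frac1{16}+\frac12\ZZ$, and there are no vacua. The other modules arise from the conformal embedding $\widehat{\so}(n)_2\subset\widehat{\su}(n)_1$. The $\widehat{\su}(n)_1$-module $F_a^n$ with top $\wedge^a\mathbb C^n$ stays irreducible unless $a=0$ or $n/2$. In those two cases it splits into two modules of the form $\cH_{\Lambda_z}$.

The coset Virasoro algebra is that of the $\mathfrak u(1)$ commuting with $\su(10)\oplus\su(20)$ in $\su(30)$. The lattice realization shows that the kernel of $K_0$ in $F^{30}_b$ is $F_a^{10}\otimes F_{2a}^{20}$ if $b=3a$, and is zero if $3\nmid b$. So the vacua are the eight pairs given by $\mathcal X$, two for each $\Lambda_z$, and the four pairs $(\wedge^{3a};\wedge^a,\wedge^{2a})$ with $1\leq a\leq4$. Each has multiplicity one, and their weights $\lambda$ are distinct.

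By (\ref{N}), $N_{\Lambda_z,\Lambda_z}$ is $1$ for $z\in Z_2$ and $0$ otherwise. Each $\Lambda=\wedge^{3a}$ has stabilizer $Z_2$, and $z_1$ acts on it by $(-1)^a$. Since $c_{z_2,z_1}=-1$, exactly one $z'\in Z_2$ contributes to (\ref{N}), and $N_{\Lambda,\Lambda}=1$. Hence $\nu=(4+4)/8=1$.

\paragraph{Example 3: $\fh=\fg$.} The model with $G=SU(3)/\ZZ_3$ and $k=7$ is anomalous. The center acts freely on its $36$ weights, and $12$ of them lie in the root lattice. Thus $\mathcal Z=12/3=4$.

\section{Conclusions}

Propositions \ref{AE} to \ref{Deven} extend the classification of \cite{FGT} to every closed connected gauged subgroup, for all compact simple targets, twists and admissible levels. For a proper subgroup and $k\geq3$, Proposition \ref{vacua} excludes maverick vacua, and Proposition \ref{quantum} shows that the anomaly is equivalent to a fractional vacuum multiplicity. This equivalence fails at levels $1$ and $2$. At those two levels the anomalies are still classified by Sec.\,\ref{sec:all}, but we have not listed the additional vacua, nor the anomalous models whose partition functions have integer coefficients.

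\bigskip\bigskip
\noindent{\Large\bf Appendices}
\appendix

\section{Monodromy of the vacuum block}\label{app:mono}

Let $U$ be a tensor product of simple affine vertex operator algebras at positive integer levels. We use the theorem of Huang and Lepowsky \cite{HL} and Huang \cite{Hu} that its modules form a modular tensor category. In this category:
\begin{itemize}
\item morphisms $A\boxtimes B\to C$ are the intertwining operators of type $\binom C{A\,B}$;
\item the associativity isomorphism identifies products of intertwining operators, convergent for $|z|>|w|>0$, with iterates, convergent for $|w|>|z-w|>0$;
\item the contragredient $A'$ is a dual of $A$, and the twist is $e^{2\pi\ii L_0}$.
\end{itemize}

\begin{prop}\label{mono}
Let $A,B$ be irreducible $U$-modules, let $\mathcal E\neq0$ be of type $\binom U{A'\,A}$, and let $\gamma\in\mathbb R$. Put
\[
\Phi(w)=\langle b',\vY_B(\mathcal E(a',1-w)a,w)b\rangle,\qquad\tfrac12<w<1 .
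\]
Suppose that $w^\gamma\Phi(w)$ extends meromorphically to $|w|<1$ for all top vectors $a,a',b,b'$. Then all irreducible summands of $A\boxtimes B$ have the same conformal weight modulo $1$.
\end{prop}

To prove this, write $A\boxtimes B=\bigoplus_\delta C_\delta$, where $C_\delta$ collects the summands of conformal weight $\delta\in\mathbb R/\ZZ$. By associativity,
\[
\Phi(w)=\sum_\delta\Phi_\delta(w),\qquad\Phi_\delta(w)=\langle b',\mathcal Y'_\delta(a',1)\,\mathcal Y_\delta(a,w)b\rangle .
\]
Here $\mathcal Y_\delta$ corresponds to the projection of $A\boxtimes B$ on $C_\delta$. The operator $\mathcal Y'_\delta$ corresponds to the restriction to $A'\boxtimes C_\delta$ of the morphism
\[
A'\boxtimes(A\boxtimes B)\cong(A'\boxtimes A)\boxtimes B\longrightarrow B
\]
induced by $\mathcal E$, which is a nonzero multiple of the evaluation. Rigidity gives an isomorphism $\mathrm{Hom}(A'\boxtimes C,B)\cong\mathrm{Hom}(C,A\boxtimes B)$, natural in $C$. It sends that restriction to a nonzero multiple of the inclusion of $C_\delta$. So $\mathcal Y'_\delta\neq0$ whenever $C_\delta\neq0$.

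The coefficients of $\mathcal Y_\delta$ span $C_\delta$. Hence, if $C_\delta\neq0$, then $\Phi_\delta\neq0$ for some choice of the four vectors. The current Ward identities express $\Phi_\delta$ on descendants through its values on top vectors, so the four vectors may be chosen in the tops.

Each $\Phi_\delta$ is $w^{\delta-\Delta_A-\Delta_B}$ times a Laurent series convergent in $0<|w|<1$. Under continuation around $w=0$, the nonzero $\Phi_\delta$ are therefore eigenfunctions with distinct eigenvalues. Their sum has eigenvalue $e^{-2\pi\ii\gamma}$ by assumption. So $C_\delta\neq0$ only for $\delta=\Delta_A+\Delta_B-\gamma$ modulo $1$.\hfill$\square$

\section{Fusion with the adjoint representation}\label{app:fus}

Let $\fs$ be a complex simple Lie algebra with highest root $\psi$, Weyl vector $\rho$ and dual Coxeter number $h^\vee$, normalized by $(\psi,\psi)=2$. The next statement can also be deduced from Sawin's classification of the fusion-closed sets of weights \cite{Sa}. We give a direct argument.

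\begin{prop}\label{fus}
Let $\beta,\lambda$ be integrable weights of $\fs$ at level $\ell\geq3$, with $0<\beta(\psi^\vee)<\ell$. If all summands of $\beta\boxtimes\lambda$ have the same conformal weight modulo $1$, then $(\lambda,\alpha)\in\ell\ZZ$ for every root $\alpha$.
\end{prop}

Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $\alpha_0=-\psi$, and let $E_0,\dots,E_n$ be corresponding root vectors. The affine labels of $\lambda$ are $\lambda_i=\lambda(\alpha_i^\vee)+\ell\delta_{i,0}$. We use the Frenkel-Zhu fusion rule in the form conjectured by Walton and proved by Feingold and Fredenhagen \cite{FF}. If $\lambda+\xi$ is integrable, its multiplicity in $\psi\boxtimes\lambda$ is the dimension of
\begin{equation}\label{FZ}
\{X\in\fs\text{ of weight }\xi\ |\ (\mathrm{ad}\,E_i)^{\lambda_i+1}X=0\text{ for }i=0,\dots,n\}.
\end{equation}
The condition for $i=0$ is usually written as $(\mathrm{ad}\,E_\psi)^{\lambda_0-\xi(\psi^\vee)+1}X=0$. The two forms are equivalent by $\mathfrak{sl}_2$ theory, which also shows that $\lambda+\xi$ is integrable whenever (\ref{FZ}) is nonzero.

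For $\xi=0$, the conditions reduce to $\alpha_i(X)=0$ for those $i$ with $\lambda_i=0$. So any weight with at least two nonzero affine labels occurs in its own product with $\psi$. This applies to $\beta$, and hence $\psi$ occurs in $\beta\boxtimes\beta'$.

By the balancing identity, the hypothesis says that the double braiding of $\beta$ with $\lambda$ is a scalar. That of the dual $\beta'$ with $\lambda$ is then the inverse scalar, and that of $\beta\boxtimes\beta'$ with $\lambda$ is the identity \cite[Sec.\,3.3]{DGNO}. In particular, $\psi$ has trivial double braiding with $\lambda$. For every summand $\lambda+\xi$ of $\psi\boxtimes\lambda$, this means that
\begin{equation}\label{int}
\Delta_{\lambda+\xi}-\Delta_\lambda-\Delta_\psi=\frac{(\lambda+\rho,\xi)+\frac12(\xi,\xi)-h^\vee}{\ell+h^\vee}\ \in\ZZ .
\end{equation}
This fails for $\xi=0$. So $\lambda$ has a single nonzero affine label, $\lambda_i=\ell/a_i^\vee$, where $a_i$ and $a_i^\vee$ denote the marks and comarks. If $a_i=1$, then $\lambda/\ell$ is zero or a minuscule coweight, and we are done.

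Suppose that $a_i>1$. The $\alpha_j$ with $j\neq i$ are the simple roots of a semisimple subalgebra of $\fs$. The coefficient of $\alpha_i$ in each of its roots is divisible by $a_i$, so $\pm\alpha_i$ are not among them. Let $\fs'$ be one of its simple ideals, with Weyl vector $\rho'$, highest root $\xi$ and highest root vector $X$. Then $[E_j,X]=0$ for $j\neq i$. The remaining condition in (\ref{FZ}) also holds:
\begin{itemize}
\item if $\alpha_i$ is long, the $\alpha_i$-string through $\xi$ has at most two roots, and $\lambda_i\geq1$;
\item if $\alpha_i$ is short and $\fs\neq\fg_2$, the string has at most three roots, and $a_i^\vee\leq2$ gives $\lambda_i\geq2$;
\item if $\alpha_i$ is short and $\fs=\fg_2$, the string has at most four roots, and $\lambda_i=\ell\geq3$.
\end{itemize}
Thus $\lambda+\xi$ occurs in $\psi\boxtimes\lambda$.

For every $j\neq i$, including $j=0$, we have $(\lambda+\rho,\alpha_j)\equiv\frac12(\alpha_j,\alpha_j)$ modulo $\ell+h^\vee$. The numerator in (\ref{int}) is therefore congruent to
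\[
\tfrac12(\xi,\xi+2\rho')-h^\vee .
\]
The Killing forms of $\fs'$ and $\fs$ are $(\xi,\xi+2\rho')$ and $2h^\vee$ times the form $(\ ,\ )$. The first factor is positive. It is strictly smaller than the second, because $\fs'$ acts nontrivially on $\fs/\fs'$. So the displayed number lies strictly between $-h^\vee$ and $0$, which contradicts (\ref{int}).\hfill$\square$

\end{document}
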